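\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\setenumerate{label=(\roman*)}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\ord}{ord}
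\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}

\title{Versal Base Spaces of Smooth Rational T-Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all complete local rings which occur as the base of the miniversal deformation of a smooth projective rational variety with a torus action of complexity one. They are the completions, at fixed points, of those invariant subschemes of a linear $\CC^*$-action which are defined over $\QQ$ and contain the fixed subspace. The necessity of this condition rests on an extension of the spanning theorem of Ilten and Vollmert to complexity one. Its sufficiency is shown using toric vector bundles of rank two. In particular, every weighted homogeneous singularity over $\QQ$ occurs, but Murphy's law does not hold.
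\end{abstract}

\noindent Keywords: $T$-varieties, versal deformations, toric vector bundles
\\

\noindent MSC: Primary 14D15; Secondary 14M25, 14L30.

\section*{Introduction}
Minkowski decompositions were introduced into deformation theory by K.~Altmann \cite{Alt}, who used them to deform toric singularities. N.~Ilten and R.~Vollmert \cite{IV} carried the construction over to rational $T$-varieties of complexity one. Their main result, \cite[theorem 6.5]{IV}, says that for a smooth complete \emph{toric} variety $X$ the resulting families span the space $T^1_X$ of first-order deformations. Related constructions are due to A.~Mavlyutov \cite{Mav}, who also proved spanning for certain mildly singular toric varieties, and to A.~Petracci \cite{Pet}.

The spanning theorem restricts the versal base of $X$. For instance, the base cannot be a fat point, so that Murphy's law in the sense of R.~Vakil \cite{Vak} fails. This was pointed out by Ilten and C.~Turo \cite{IT}, who also showed that the base can be singular. More recently, Ilten and S.~Robins \cite{IR} gave a combinatorial procedure for computing it, found examples with cubic equations and with generically non-reduced components, and raised the problem of deciding which spaces occur.

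Here we determine what becomes of the spanning theorem for all smooth projective rational $T$-varieties of complexity one, and we solve the problem of listing the versal bases for this class. In degree zero the theorem persists: one Minkowski decomposition accounts for all invariant first-order deformations, and its family is defined over $\QQ$. We then prove that this is the only restriction. The versal bases are exactly the rings
$$
\CC[[s_1-p_1,\ldots,s_m-p_m,t_1,\ldots,t_n]]/(f_1,\ldots,f_k),\qquad p\in\CC^m,
$$
where the $s_i$ have weight zero, the $t_i$ have nonzero weights of either sign, and the $f_j\in\QQ[s,t]$ are homogeneous and vanish for $t=0$. This is a classification up to isomorphism, and no smooth factors are discarded. It shows that in nonzero degrees spanning fails as badly as possible: $T^1_X$ can have any dimension while none of its nonzero elements extends to second order.

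The main theorem and two consequences are stated in section~\ref{sec:hulls}. We treat degree zero in section~\ref{sec:zero}, and deduce in section~\ref{sec:nec} that every versal base has the above form. The converse takes three steps. In section~\ref{sec:diag} we introduce a deformation problem for diagrams of lattices. In section~\ref{sec:bundles} we realize it by a $\PP^1$-bundle over a toric variety. Finally, in section~\ref{sec:eq} we show that diagrams can produce any prescribed equations.

The family in section~\ref{sec:zero} is an instance of the construction of \cite{IV}, applied to a cone over $X$; see also \cite{IltThesis}. Equivariant versal deformations of certain affine threefolds of complexity one were found by R.~Devyatov \cite{Dev}. Encoding equations in incidence conditions is the idea of von Staudt and N.~Mn\"ev \cite{Mn}. S.~Payne \cite{Pay} used it to prove Murphy's law for moduli of toric vector bundles of rank three, and B.~N{\o}dland \cite{Nod} obtained this over smooth projective toric varieties. Those results concern equivariant deformations in complexity two. In complexity one the equivariant deformations are unobstructed, so our equations have to come from deformations which break the symmetry.

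\section{Hulls of T-Varieties}\label{sec:hulls}
Varieties are defined over $\CC$ unless stated otherwise. A \emph{$T$-variety of complexity one} is a normal variety $X$ with an effective action of a torus $T$ of dimension $\dim X-1$. We write $M$ for the character lattice of $T$. Let $X$ be smooth and complete. Then $T^1_X=H^1(X,\T_X)$ is $M$-graded, and we denote its part of degree zero by $T^1_X(0)$. The \emph{hull} of $X$ is the hull of the functor $\Def_X$, that is, the base ring of the formal miniversal deformation. We call $X$ \emph{rigid} if $T^1_X=0$.

Two standard facts will be used repeatedly. If $X$ is smooth, complete and rational, then $H^i(X,\CO_X)=0$ for $i>0$. A morphism of deformation functors is smooth if it is surjective on tangent spaces and injective on compatible complete obstruction spaces, see \cite[theorem 3.6.5]{Man}.

\begin{defn}\label{def:conical}
A $\CC$-algebra is \emph{conical} if it is isomorphic to
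$$\CC[[s_1-p_1,\ldots,s_m-p_m,t_1,\ldots,t_n]]/(f_1,\ldots,f_k)$$
for some $p\in\CC^m$ and $f_j\in\QQ[s,t]$ such that
\begin{enumerate}
\item the $f_j$ are homogeneous for a $\ZZ$-grading in which all $s_i$ have weight zero and all $t_i$ have nonzero weight;
\item $f_j(s,0)=0$ for all $j$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
For a complete local $\CC$-algebra $R$, the following are equivalent:
\begin{enumerate}
\item $R$ is the hull of a smooth projective rational $T$-variety of complexity one;
\item $R$ is conical;
\item $R$ is the hull of $\PP(E)$ for a toric vector bundle $E$ of rank two on a rigid smooth projective toric variety.
\end{enumerate}
In (iii), one can arrange that $\PP(E)$ is the fiber over every nonzero point of a smooth projective family over $\Aff^1$ whose special fiber is toric.
\end{thm}

Clearly (iii) implies (i). We prove that (i) implies (ii) in section~\ref{sec:nec}, and the remaining claims at the end of section~\ref{sec:eq}. Taking $m=0$ and positive weights gives the first consequence.

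\begin{cor}\label{cor:fat}
Every singularity defined by weighted homogeneous polynomials with positive weights and rational coefficients is the versal base of a smooth projective rational $T$-variety $X$ of complexity one. In particular, for each $n$ there is such an $X$ with hull $\CC[t_1,\ldots,t_n]/(t_1,\ldots,t_n)^2$. Here $\dim T^1_X=n$, and no nontrivial first-order deformation extends to second order.
\end{cor}

In the other direction, the theorem excludes many singularities, even up to smooth factors.

\begin{cor}
Let $f\in\CC[[x,y]]$ define a reduced curve singularity which is not quasi-homogeneous, for example $f=x^5+x^2y^2+y^5$. Then no power series ring over $\CC[[x,y]]/(f)$ is the hull of a smooth projective rational $T$-variety of complexity one.
\end{cor}
\begin{proof}
Suppose that $R=\CC[[x,y,s]]/(f)$ is conical, where $s$ is a tuple of variables. Then $\CC^*$ acts on $R$ with smooth fixed locus. We lift the action to $\CC[[x,y,s]]$. The ideal $(f)$ and the ideal $(x,y)$ of the singular locus are invariant, so they have homogeneous generators $f'$ and $x',y'$. Complete $x',y'$ to homogeneous coordinates $x',y',s'$. Since $x,y,s'$ are coordinates as well, $g=f'(x',y',0)$ defines the same curve singularity as $f$.

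If $x'$ and $y'$ both have weight zero, then the fixed locus is a singular hypersurface. If their weights are nonzero and of the same sign, then $g$ is quasi-homogeneous. In all other cases $g$ is a monomial times a unit, so it defines a node. Each case contradicts our assumptions.
\end{proof}

\begin{remark}
The dimension of the varieties we construct grows with the equations. Also, theorem~\ref{thm:main} does not say which conical rings are hulls of toric varieties, so the problem of \cite{IR} for that smaller class is not settled here.
\end{remark}

\section{Deformations in Degree Zero}\label{sec:zero}
Let $X$ be a smooth complete rational $T$-variety of complexity one. By L\"uroth's theorem, $\CC(X)^T=\CC(z)$. The rational map $z\colon X\dashrightarrow\PP^1$ defines a pencil of invariant divisors
$$F_P=\sum_{D\subset F_P}\mu_D D,\qquad P\in\PP^1,$$
without fixed components. Since $X$ is equivariantly birational to $\PP^1\times T$, almost all $F_P$ are prime. All of them are connected, by Zariski's connectedness theorem applied to a resolution of $z$.

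Let $W_P$ be the union of the multiple components of $F_P$ and the pairwise intersections of its distinct components. Thus $W_P$ is empty exactly when $F_P$ is prime. We list the connected components of all the $W_P$ as $W_1,\ldots,W_r$, where $W_i$ is a component of $W_{P_i}$. The points $P_i$ need not be distinct. We always choose $z$ so that no $P_i$ equals $\infty$. Evaluation of vector fields gives a map
$$\ev\colon H^0(\PP^1,\T_{\PP^1})\to\CC^r,\qquad v(z)\partial_z\mapsto (v(P_1),\ldots,v(P_r)).$$

\begin{thm}\label{thm:zero}
Let $X$ be as above.
\begin{enumerate}
\item $T^1_X(0)$ is isomorphic to the cokernel of $\ev$.
\item The equivariant deformations of $X$ are unobstructed.
\item If $X$ is projective, there is a flat projective family with fiberwise $T$-action over an open set $B\subset\Aff^r$, all defined over $\QQ$, whose fiber over $(P_1,\ldots,P_r)\in B(\CC)$ is $X$. Its Kodaira-Spencer map has image $T^1_X(0)$, and its kernel is the image of $\ev$.
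\end{enumerate}
\end{thm}

\begin{remark}
Let $X$ be toric, and let $T$ be the kernel of a primitive character $u$ of the big torus. Then $T^1_X(0)$ is the sum of the graded pieces of $T^1_X$ with degree in $\ZZ u$. Letting $u$ vary, we recover the fact that $T^1_X$ is spanned by unobstructed homogeneous deformations. For projective $X$, our proof shows that these come from Minkowski decompositions.
\end{remark}

We begin with a local statement. For a nonempty invariant affine open set $U\subset X$, put
$$Y_U=\{P\in\PP^1\mid F_P\cap U\neq\emptyset\},\qquad I_U=\{i\mid W_i\cap U\neq\emptyset\}.$$

\begin{lemma}\label{lemma:local}
The points $P_i$ with $i\in I_U$ are pairwise distinct. They are exactly those $P\in Y_U$ for which $F_P\cap U$ is not prime. Restriction of derivations to $\CC(z)$ and evaluation at these points give an exact sequence
$$0\to\Lie T\otimes\CO_X(U)^T\to\T_X(U)^T\to H^0(Y_U,\T_{\PP^1})\to\CC^{I_U}\to0.$$
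\end{lemma}
\begin{proof}
The ring $\CO_X(U)^T$ is integrally closed in $\CC(z)$. Hence either $U/\!/T$ is a point, or $U/\!/T=Y_U$ is an affine curve and the quotient map is $z$. In both cases $F_P\cap U$ contains a unique closed orbit of $U$ for each $P\in Y_U$. This orbit lies in every nonempty closed invariant subset of $F_P\cap U$. Thus all components of $F_P\cap U$ meet, and $W_P\cap U$ is connected. This proves the first two claims.

For the sequence we use Luna's slice theorem \cite{Lun}. The local model $T\times^{T_x}N_x$ along a closed orbit is a toric variety $\Aff^k\times(\CC^*)^l$, on which $T$ acts as the kernel of a primitive Laurent monomial $y=\prod x_i^{a_i}$. If $U/\!/T$ is a point, then $U$ is isomorphic to this model. Otherwise it is isomorphic to such a model \'etale locally over $Y_U$. We may therefore compute on the model.

The invariant vector fields are spanned by those $y^jx_i\partial_{x_i}$ which are regular, and such a field maps to $a_iy^{j+1}\partial_y$. The fields with $j=0$ are regular. Consider $j<0$. If $y$ has no zeros, then $y^j$ is regular, and so are all these fields. If the divisor of zeros of $y$ is a reduced hyperplane $\{x_i=0\}$, then only $y^{-1}x_i\partial_{x_i}$ is regular, and it maps to $\partial_y$. In all other cases none is regular. The discussion for $j>0$ is symmetric, and the fibers over $y\neq0,\infty$ are prime. Exactness follows.
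\end{proof}

\begin{proof}[Proof of theorem \ref{thm:zero}(i) and (ii)]
We use \v Cech cohomology for a finite cover of $X$ by invariant affine open sets. Put $\F(U)=H^0(Y_U,\T_{\PP^1})$, and let $\mcQ(U)\subset\F(U)$ be the image of $\T_X(U)^T$. By lemma~\ref{lemma:local} and the vanishing of $H^j(X,\CO_X)$, we have $H^j(X,\T_X)^T=\check H^j(\mcQ)$ for $j>0$.

Clearly $\check H^0(\F)=H^0(\PP^1,\T_{\PP^1})$. We claim that $\check H^1(\F)=0$. Any cocycle can be written as $v_U-v_{U'}$ with rational vector fields $v_U$ on $\PP^1$. Since $F_P$ is connected, the principal part of $v_U$ at $P$ is the same for all $U$ meeting $F_P$. Since $H^1(\PP^1,\T_{\PP^1})=0$, some rational vector field $v$ has exactly these principal parts. Then $v_U-v\in\F(U)$, which proves the claim. As each $W_i$ is connected, the presheaf $U\mapsto\CC^{I_U}$ has $\check H^0=\CC^r$. The long exact sequence now gives (i).

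Equivariant deformations over an Artinian ring $A$ are classified by cocycles with values in $\exp(\T_X^T\otimes\mfm_A)$. The map to the analogous functor for $\mcQ$ is smooth and bijective on tangent spaces. For (ii) it is thus enough to give a cocycle for $\mcQ$ over a power series ring whose tangent map is onto $\check H^1(\mcQ)$. Take $A=\CC[[\epsilon_1,\ldots,\epsilon_r]]$. Since $\F(U)\to\CC^{I_U}$ is surjective, we find order by order an automorphism $\gamma_U\in\exp(\F(U)\hat\otimes\mfm_A)$ which moves $P_i$ to $P_i+\epsilon_i$ for all $i\in I_U$. Then $\gamma_U^{-1}\gamma_{U'}$ fixes $P_i$ for $i\in I_{U\cap U'}$, so its logarithm has coefficients in $\mcQ(U\cap U')$. Up to sign, the tangent map of this cocycle is the connecting map $\CC^r\to\check H^1(\mcQ)$, which is surjective.
\end{proof}

From now on let $X$ be projective. Choose a linearized very ample line bundle $\mcL$ with $H^1(X,\mcL)=0$ whose section ring $\A=\bigoplus_kH^0(X,\mcL^k)$ is generated in degree one. This ring is graded by $\hat M=M\oplus\ZZ$. We recall its description by a polyhedral divisor \cite{AH}, in terms of support functions.

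Choose homogeneous rational sections $\chi^u$, $u\in\hat M$, with $\chi^{u+u'}=\chi^u\chi^{u'}$. Each invariant prime divisor $D$ gives an integral linear form $\nu_D(u)=\ord_D\chi^u$. Put
$$h_P=\min_{D\subset F_P}\nu_D/\mu_D.$$
Let $\omega\subset\hat M_\RR$ be the cone on which $\sum_Ph_P\geq0$, and $\nu_D\geq0$ for all $D$ contained in no $F_P$. For $D\subset F_P$ we have $\ord_D(f(z)\chi^u)=\mu_D\ord_Pf+\nu_D(u)$, and hence
$$\A=\bigoplus_{u\in\omega\cap\hat M}H^0\Big(\PP^1,\sum_P\floor{h_P(u)}P\Big)\cdot\chi^u.$$
In particular, $\omega$ is the pointed cone spanned by the weights of $\A$. If $F_P$ is prime, then $h_P$ is an integral linear form. After rescaling the $\chi^u$, we may thus assume that $h_P=0$ for $P\notin\{P_1,\ldots,P_r,\infty\}$.

Let $\omega_i\subset\omega$ be the union of the weight cones of the homogeneous coordinate rings of the irreducible components of $W_i$. A rational point $u\neq0$ lies in $\omega_i$ if and only if the affine set $X_\sigma=\{\sigma\neq0\}$ meets $W_i$ for some $\sigma\in\A$ whose weight is a positive multiple of $u$.

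\begin{lemma}\label{lemma:decomp}
There are concave, rational, piecewise linear functions $h_1,\ldots,h_r$ on $\omega$ such that
$$h_P=\sum_{P_i=P}h_i\qquad\text{for } P\in\{P_1,\ldots,P_r\},$$
and such that $h_i$ agrees with an integral linear form near each point of $\omega\setminus\omega_i$. Moreover, $\omega_i\cap\omega_j=\{0\}$ whenever $i\neq j$ and $P_i=P_j$.
\end{lemma}
\begin{proof}
If $\omega_i\cap\omega_j\neq\{0\}$, then this intersection contains a nonzero rational point. For a general $\sigma$ whose weight is a suitable multiple of this point, $X_\sigma$ meets both $W_i$ and $W_j$. The last claim thus follows from lemma~\ref{lemma:local}.

Fix $P$, and let $u\in\omega$ be a rational point lying in no $\omega_i$ with $P_i=P$. For suitable $k>0$ there is $\sigma=f\chi^{ku}\in\A$ with $\ord_Pf=-kh_P(u)$. The components of $F_P$ which meet $X_\sigma$ are those attaining the minimum $h_P(u)$. Since $X_\sigma$ misses $W_P$, there is only one of them, and it has multiplicity one. So $h_P$ is an integral linear form near $u$. All cones involved are rational, so the same holds for irrational $u$.

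On $\omega\setminus\{0\}$, consider the sheaf of continuous functions modulo the constant sheaf of integral linear forms. The class of $h_P$ is supported on the disjoint closed sets $\omega_i\setminus\{0\}$ with $P_i=P$, so it is a sum of classes supported on the individual sets. Since $\omega\setminus\{0\}$ is convex, these lift to functions $h_i$. We change one of them by an integral linear form so that their sum is $h_P$. Locally, $h_i$ differs from either $h_P$ or $0$ by an integral linear form. This gives the remaining properties.
\end{proof}

For each $P$ and each lattice point $u\in\omega$, at most one of the $h_i(u)$ with $P_i=P$ is not an integer. In the language of \cite{IV}, the $h_i$ are the support functions of an admissible Minkowski decomposition. We write down the associated family directly, in order to see its field of definition. Put $n_i(u)=\floor{h_i(u)}$ and $d(u)=h_\infty(u)+\sum_in_i(u)$. Let $b=(b_1,\ldots,b_r)$ be coordinates on $\Aff^r$, and set
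$$\B=\bigoplus_{u\in\omega\cap\hat M}\ \prod_i(z-b_i)^{-n_i(u)}\cdot\QQ[b][z]_{\leq d(u)}\cdot\chi^u,$$
where the subscript bounds the degree in $z$. As a $\QQ[b]$-module, $\B$ is spanned by the elements $z^{c_0}\prod_i(z-b_i)^{c_i}\chi^u$, where $(u,c)$ runs over the lattice points of the rational polyhedral cone
$$u\in\omega,\qquad c_0\geq0,\qquad c_i\geq-h_i(u),\qquad c_0+\ldots+c_r\leq h_\infty(u).$$
Hence $\B$ is a finitely generated algebra. It is free over $\QQ[b]$, and by admissibility it specializes to $\A$ at $b_i=P_i$. By Nakayama's lemma it is generated in degree one over an open set $B\subset\Aff^r_\QQ$ containing this point. Our family is $\proj\B$ over $B$.

\begin{proof}[Proof of theorem \ref{thm:zero}(iii)]
The Kodaira-Spencer map takes values in $T^1_X(0)$. By (i) and a count of dimensions, it suffices to show that every $\beta\in\CC^r$ in its kernel lies in the image of $\ev$.

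Let $\B_\beta$ be the specialization of $\B$ at $b_i=P_i+\epsilon\beta_i$, where $\epsilon^2=0$. By the five lemma, $\B_\beta$ is the section ring of the corresponding first-order deformation. This deformation is equivariantly trivial. Since $H^1(X,\CO_X)=0$, a trivialization lifts to the linearized polarization. We obtain an $\hat M$-graded isomorphism $\A[\epsilon]\to\B_\beta$ which is the identity modulo $\epsilon$. After localization it has the form $1+\epsilon\delta$, where $\delta$ is a derivation of $\CC(z)[\hat M]$ of degree zero. Write $\delta(z)=v$ and $\delta(\chi^u)=\phi_u\chi^u$. Here $v,\phi_u\in\CC(z)$, and $\phi_u$ is additive in $u$.

For a weight $u$ of $\A$, the fact that $1+\epsilon\delta$ maps $\A_u$ into $\B_\beta$ means that the operator
$$f\mapsto vf'+\psi_uf,\qquad\psi_u=\phi_u-\sum_in_i(u)\frac{v+\beta_i}{z-P_i},$$
preserves $\CC[z]_{\leq d(u)}$. Taking $f=1$ shows that $\psi_u$ is a polynomial. Some weight has $d=d(u)\geq1$, and taking $f=z,z^{d-1},z^d$ then shows that $v$ is a polynomial of degree at most two. So $v\partial_z$ is a global vector field. Taking residues, we get
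\begin{equation}\label{eqn:res}
\sum_{P_j=P}n_j(u)\,(v(P)+\beta_j)=\res_P\phi_u
\end{equation}
for all weights $u$ of $\A$. We will deduce that $\beta_i=-v(P_i)$ for all $i$.

Suppose that this fails for some $i$, and put $P=P_i$. For a homogeneous element $\tau=f\chi^u\in\A$, let $e(\tau)=\ord_Pf+\floor{h_P(u)}$. This is the largest integer $e$ with $\Div\tau\geq eF_P$. Choose a homogeneous $\sigma$ of positive degree such that $X_\sigma$ meets $W_i$. There are prime divisors $D',D''$ meeting $X_\sigma$, possibly equal, with $D'+D''\leq F_P$. Since $\mcL$ is ample, we find homogeneous $\tau',\tau''\in\A$ such that $\Div\tau'\geq D'$ with equality along $D''$, and $\Div\tau''\geq F_P-D'$ with equality along $D'$. For all $N$ we then have
\begin{equation}\label{eqn:defect}
e(\sigma^N\tau')=e(\sigma^N\tau'')=0,\qquad e(\sigma^{2N}\tau'\tau'')\geq1.
\end{equation}
Let $u',u''$ be the weights of $\sigma^N\tau'$ and $\sigma^N\tau''$. For large $N$, their directions are close to that of the weight of $\sigma$, which lies in $\omega_i$. By lemma~\ref{lemma:decomp}, $n_j(u'+u'')=n_j(u')+n_j(u'')$ for all $j\neq i$ with $P_j=P$. By \eqref{eqn:res}, this also holds for $j=i$. Since $\floor{h_P}=\sum_{P_j=P}n_j$, this contradicts \eqref{eqn:defect}.
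\end{proof}

\section{Equations for the Hull}\label{sec:nec}
We now add the directions of nonzero degree to the family of the previous section, while keeping track of the field of definition.

\begin{prop}\label{prop:nec}
The hull of a smooth projective rational $T$-variety $X$ of complexity one is conical.
\end{prop}
\begin{proof}
The rank $\varrho$ of $\ev$ is the minimum of three and the number of distinct points $P_i$. Choose $z$ so that $\varrho$ of these distinct points are rational numbers, and for each of them fix one coordinate $b_i=P_i$. This cuts out an open subset $B_0$ of an affine space over $\QQ$, with a point $p\in B_0(\CC)$ corresponding to $X$. By theorem~\ref{thm:zero}, the map $T_pB_0\to T^1_X(0)$ is bijective.

The part of $\B$ of degree one is $V\otimes\QQ[b]$ for an $M$-graded $\QQ$-vector space $V$, and our family is embedded in $\PP(V)\times B_0$. The Hilbert scheme of $\PP(V)$ over $\QQ$ carries a $T$-action which fixes $[X]$. A nonvanishing Pl\"ucker coordinate gives an invariant affine neighborhood $\spec C$ of $[X]$, defined over $\QQ$. By the Euler sequence,
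$$H^0(X,\T_{\PP(V)}|_X)=\mathfrak{pgl}(V_\CC),\qquad H^1(X,\T_{\PP(V)}|_X)=0.$$
The second equation shows that the local Hilbert functor is smooth over $\Def_X$.

Let $F\subset\spec C$ be the fixed scheme. It is defined by the homogeneous elements of nonzero degree, so it is also a closed subscheme of $\spec C_0$. Let $Z$ be the centralizer of $T$ in $\mathrm{GL}(V)$, an open subset of an affine space over $\QQ$. Translating our family by $Z$ gives a morphism from a neighborhood of $(p,1)$ in $B_0\times Z$ to $F$. The tangent space of $F$ at $[X]$ is an extension of $T^1_X(0)$ by the image of $\Lie Z$. Our morphism is thus surjective on tangent spaces. Since its source is smooth, it is smooth at $(p,1)$.

A smooth scheme over a closed subscheme lifts Zariski locally to a smooth scheme over the ambient scheme, see \cite[18.1.1]{EGA}. We apply this to $F\subset\spec C_0$, and then tensor with $C$ over $C_0$. The result is an $M$-graded smooth $C$-algebra $C'$ whose fixed scheme is a neighborhood of $(p,1)$ in $B_0\times Z$. Let $s$ be affine coordinates on $B_0$, and let $s'$ be affine coordinates on $Z$ centered at $1$. Lift them to $C'_0$. After inverting a polynomial $h(s,s')$, we may assume that the fixed scheme is $\spec\QQ[s,s']_h$. Then
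$$C'_0=\QQ[s,s']_h+\sum_{u\neq0}C'_uC'_{-u}.$$
Hence $C'$ is generated over $\QQ[s,s']_h$ by finitely many homogeneous elements $t_i$ of nonzero degree. The relations are generated by homogeneous polynomials in $\QQ[s,s',t]$, and these vanish for $t=0$. A general one-parameter subgroup of $T$ gives all $t_i$ nonzero weight. So the completion $R'$ of $C'\otimes\CC$ at $(p,1)$ is conical, and it is a power series ring over the hull of $X$.

It remains to remove the extra variables. Let $N$ be the kernel of the equivariant map from the tangent space of $R'$ onto $T^1_X$. In degree zero, $N$ is a complement to $T_pB_0$. Therefore the differentials of the $s'$, together with those of a suitable subset of the $t_i$, restrict to a basis of $N^*$. Setting these variables equal to zero gives the hull of $X$, and it preserves the conditions of definition~\ref{def:conical}.
\end{proof}

\section{Diagrams of Lattices}\label{sec:diag}
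Let $A$ be a complete local noetherian $\CC$-algebra with residue field $\CC$. A bar denotes reduction modulo $\mfm_A$. We write $K$, $K_+$ and $K_-$ for the $\mfm_A$-adic completions of $A[q,q^{-1}]$, $A[q]$ and $A[q^{-1}]$. An element of $K_\pm$ is a unit exactly when its reduction is a nonzero constant. Let $G(A)\subset\mathrm{GL}_2(K)$ be the group of matrices which reduce to the identity.

For any basis $f_1,f_2$ of $K^2$, we call $Kf_1$ a \emph{line}, $K_+f_1+K_+f_2$ a \emph{positive lattice}, and $K_-f_1+K_-f_2$ a \emph{negative lattice}. A line $y$ is \emph{adapted} to a lattice $\Lambda$ if it is generated by a member of some basis of $\Lambda$. In this case we get further lattices
$$\Lambda(y,k)=(\Lambda\cap y)+q^{\pm k}\Lambda,\qquad k\geq0,$$
where the sign is that of $\Lambda$. One may think of them as the ray from $\Lambda$ towards $y$ in a Bruhat-Tits tree. Over $A=\CC$ we have the standard lattices $L_+=\CC[q]^2$ and $L_-=\CC[q^{-1}]^2$. We identify a one-dimensional subspace $\ell\subset\CC^2$ with the line it generates.

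\begin{defn}\label{def:diagram}
A \emph{diagram} is a finite graph $\Gamma$ with vertex set $\Gamma_+\sqcup\Gamma_0\sqcup\Gamma_-$, together with a one-dimensional subspace $\ell_v\subset\CC^2$ and an integer $a_v\geq0$ for each vertex $v$, such that
\begin{enumerate}
\item $\Gamma_+$ and $\Gamma_-$ each span a nonempty tree, each vertex of $\Gamma_0$ is joined to exactly one vertex of each tree, and there are no other edges;
\item $a_v=1$ for $v\in\Gamma_0$;
\item $\ell_v=\ell_{v'}$ whenever $v,v'$ are adjacent and $a_v,a_{v'}>0$.
\end{enumerate}
\end{defn}

Put $L_v=L_\pm(\ell_v,a_v)$ for $v\in\Gamma_\pm$, and $L_v=\ell_v$ for $v\in\Gamma_0$. We use the same symbols for their base changes to $A$. Let $\mfg_v$ be the algebra of matrices over $\CC[q,q^{-1}]$ which map $L_v$ into itself. For Artinian $A$, the stabilizer of $L_v$ in $G(A)$ is $1+\mfg_v\otimes\mfm_A$.

\begin{defn}
A \emph{deformation} of $\Gamma$ over an Artinian ring $A$ is a collection of lattices and lines $\Lambda_v\in G(A)\cdot L_v$ such that for each edge $\{v,v'\}$, some $g\in G(A)$ satisfies both $\Lambda_v=gL_v$ and $\Lambda_{v'}=gL_{v'}$. We denote the set of $G(A)$-orbits of deformations by $\Def_\Gamma(A)$.
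\end{defn}

We will build diagrams by adding one line at a time. The following language lets us do so without keeping track of the graph.

\begin{defn}\label{def:step}
A \emph{state} consists of a complete local ring $R$ and a set of lattices over $R$, called \emph{available}. Multiples of available lattices by units of $K$ also count as available. In the \emph{initial state}, $R=\CC$, and the available lattices are the $L_\pm(\ell,k)$, where $k\geq0$ and $\ell$ is spanned by $(1,0)$, $(1,1)$ or $(0,1)$.

A \emph{step} is given by available lattices $\Lambda_+,\Lambda_-$ of the indicated signs and a one-dimensional subspace $\ell\subset\CC^2$. It replaces $R$ by the $R$-algebra which pro-represents lines $y$ with $\bar y=\ell$ that are adapted to both $\Lambda_+$ and $\Lambda_-$. All previous lattices remain available, and we add the lattices $\Lambda_\pm(y,k)$, $k\geq0$, for the universal line $y$.
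\end{defn}

We will only use steps for which we write down the pro-representing ring explicitly.

\begin{prop}\label{prop:steps}
Suppose that a state with ring $R$ is reached from the initial state by finitely many steps. Then $R$ pro-represents $\Def_\Gamma$ for some diagram $\Gamma$.
\end{prop}
\begin{proof}
We first describe how to \emph{extend} a diagram, given vertices $v_\pm\in\Gamma_\pm$, a subspace $\ell$, and an integer $N>a_{v_\pm}$. The line $\ell$ is adapted to every $L_\pm(\ell',a)$. Up to a power of $q$,
$$
L_\pm(\ell',a)(\ell,k)=\begin{cases}
L_\pm(\ell,a+k)&\text{if }\ell=\ell',\\
L_\pm(\ell',a-k)&\text{if }\ell\neq\ell'\text{ and }k\leq a,\\
L_\pm(\ell,k-a)&\text{if }\ell\neq\ell'\text{ and }k\geq a.
\end{cases}
$$
Powers of $q$ do not affect stabilizers, and we ignore them. Attach to each of $v_\pm$ a path whose vertices carry the lattices $L_{v_\pm}(\ell,k)$ for $1\leq k\leq N$. Join the ends of the two paths to a new vertex of $\Gamma_0$ carrying $\ell$. By the above formula, the result is again a diagram.

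We claim that extending a deformation to the new vertices is the same as choosing a line $y$ with $\bar y=\ell$ which is adapted to both $\Lambda_{v_\pm}$, and that the new lattices are then $\Lambda_{v_\pm}(y,k)$. The condition for an edge between a lattice and a line says exactly that the line is adapted, so such a $y$ does give an extension. Conversely, take any extension, and let $y$ be its new line. Let $\Lambda,\Lambda'$ be consecutive lattices on the positive path, and assume that $y$ is adapted to $\Lambda'$. The edge condition gives a basis $f_1,f_2$ of $\Lambda$ such that $\bar f_1$ generates $\ell$ and $f_1,qf_2$ is a basis of $\Lambda'$. The line $y$ is generated by a basis vector $f=\alpha f_1+\beta qf_2$ of $\Lambda'$. Since $\bar\beta=0$, the coefficient $\alpha$ is a unit of $K_+$. Hence $f,f_2$ is a basis of $\Lambda$, and $f,qf_2$ is a basis of $\Lambda'$. Thus $y$ is adapted to $\Lambda$, and $\Lambda'=\Lambda(y,1)$. The claim follows by descending induction along the path, and the negative path is treated in the same way.

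Now start with two vertices carrying $L_+$ and $L_-$, and extend at these vertices by the three subspaces of the initial state. Call a deformation \emph{normalized} if these two lattices and three lines are undeformed. For this diagram and all its further extensions, each $G(A)$-orbit contains exactly one normalized deformation. Indeed, every matrix of Laurent polynomials is the sum of a matrix over $\CC[q]$ and a matrix over $\CC[q^{-1}]$. By induction on the length of $A$, we can thus make both lattices standard, and the remaining freedom is $G(A)\cap\mathrm{GL}_2(A)$. A line adapted to both standard lattices has its slope in $K_+\cap K_-=A$. The three lines can therefore be normalized by a matrix over $A$. This matrix is unique up to a scalar, and scalars in $A$ act trivially.

The diagram obtained so far has just one normalized deformation, and corresponds to the initial state. We extend it once for each of the given steps. Only finitely many lattices are used in these steps, so we can choose each $N$ so large that all of them appear at vertices. By the claim, $R$ pro-represents the normalized deformations of the final diagram.
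\end{proof}

\section{Deformations of Toric Vector Bundles}\label{sec:bundles}
We now turn a diagram into a variety.

\begin{thm}\label{thm:realize}
For each diagram $\Gamma$ there are a rigid smooth projective toric variety $S'$, a toric vector bundle $E'$ of rank two on $S'$, and a smooth morphism $\Def_\Gamma\to\Def_{\PP(E')}$ which is bijective on tangent spaces. Moreover, $\PP(E')$ is the fiber over every nonzero point of a smooth projective family over $\Aff^1$ with toric special fiber.
\end{thm}

The proof uses three lemmata. The first encodes the graph in a fan. As usual, we identify a ray $\rho$ with its primitive generator, and write $D_\rho$ for the corresponding divisor.

\begin{lemma}\label{lemma:fan}
There are a smooth projective toric variety $S$, a character $q$ of its torus $T_S$, and a labeling of some rays of its fan by vertices of $\Gamma$, with the following properties.
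\begin{enumerate}
\item Each vertex of $\Gamma_\pm$ labels two rays, and each vertex of $\Gamma_0$ labels one.
\item $\langle\rho,q\rangle=\pm1$ if the label of $\rho$ lies in $\Gamma_\pm$, and $\langle\rho,q\rangle=0$ for all other rays.
\item Two rays with equal or adjacent labels span a cone.
\item The set of labels occurring in any cone is empty, a vertex, or an edge.
\end{enumerate}
\end{lemma}
\begin{proof}
We first construct a smooth projective toric variety $S_+$ with a toric morphism $q\colon S_+\to\PP^1$ which is a product over $\PP^1\setminus\{0\}$. Its fiber over $0$ will be reduced with dual graph $\Gamma_+$, and the component belonging to $v$ will be met by an invariant section $C_v$. For a single vertex, take $S_+=\PP^1$. To attach a leaf $v'$ to $v$, let $x$ be the point of $C_v$ over $0$, and blow up $S_+\times\PP^1$ at $(x,0)$. This point lies on a section, so $q$ is smooth there. The exceptional divisor therefore has multiplicity one in the fiber, and the only other component it meets is that of $v$. We keep the old sections in $S_+\times\{\infty\}$, and let $C_{v'}$ be the strict transform of $C_v\times\{0\}$.

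Construct $S_-$ in the same way, using $\Gamma_-$ and the fiber over $\infty$. Then
$$(S_+\times_{\PP^1}S_-)\times\PP^n,\qquad n=|\Gamma_0|+2,$$
is a smooth projective toric variety whose fibers over $0$ and $\infty$ have dual graphs $\Gamma_+$ and $\Gamma_-$. We label the components accordingly. Choose distinct fixed points $x_v\in\PP^n$ for $v\in\Gamma_0$. If $v_\pm$ are the neighbors of $v$, blow up the section $(C_{v_+}\times_{\PP^1}C_{v_-})\times\{x_v\}$, and label the exceptional divisor by $v$. These sections are disjoint, and each meets just one component of each of the two fibers. So (ii), (iii) and (iv) now hold, and each vertex labels one ray.

Finally, we double each ray $\rho$ with label in $\Gamma_\pm$, one after the other. To do so, take the product with $\PP^1$, blow up $D_\rho\times\{0\}$, and give the new ray $\rho'$ the label of $\rho$. All previous cones remain cones, and $\rho'$ spans a cone with every previous cone containing $\rho$. We have $\langle\rho',q\rangle=\langle\rho,q\rangle$, and no new sets of labels occur. Thus (ii), (iii) and (iv) are preserved.
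\end{proof}

The character $q$ is primitive, so $H=\ker q$ is a torus. We claim that
\begin{equation}\label{eqn:Srigid}
H^0(S,\T_S)^H=\Lie T_S,\qquad H^1(S,\T_S)^H=0.
\end{equation}
The degrees in question are the multiples of $q$. A vector field of degree $u\neq0$ exists only if $u$ is a Demazure root, and then exactly one ray is negative on $u$. This is excluded by (i) and (ii). By \cite{Ilt}, see also \cite[equation (1)]{IT}, the part of $H^1(S,\T_S)$ of degree $u$ is
$$\bigoplus_{\langle\rho,u\rangle=-1}\widetilde H^0(\Gamma_{\rho,u},\CC).$$
Here $\Gamma_{\rho,u}$ is the graph whose vertices are the rays other than $\rho$ which are negative on $u$, and whose edges are the two-dimensional cones. Among the multiples of $q$, only $u=\pm q$ can contribute. For these, the graphs are connected by (i) and (iii). This proves \eqref{eqn:Srigid}.

If $\rho$ has label $v$, put $(\ell_\rho,a_\rho)=(\ell_v,a_v)$. For all other rays put $a_\rho=0$. Following Klyachko \cite{Kly}, let $E\subset\CO_S\otimes\CC^2$ be the sheaf of sections whose image in $\CO_S\otimes\CC^2/\ell_\rho$ vanishes to order at least $a_\rho$ along $D_\rho$, for each labeled ray $\rho$. By lemma~\ref{lemma:fan}(iv) and definition~\ref{def:diagram}(iii), all rays of a cone $\sigma$ with $a_\rho>0$ carry the same subspace. If $e_1,e_2$ is a basis of $\CC^2$ with $e_1$ in this subspace, then on the affine chart $U_\sigma$ we have
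\begin{equation}\label{eqn:E}
E=\CO\cdot e_1\oplus\CO\Big(-\sum a_\rho D_\rho\Big)\cdot e_2.
\end{equation}
So $E$ is a toric vector bundle of rank two. Let $\Def^H_E$ be the functor of $H$-equivariant deformations of $E$. Its tangent space is $H^1(S,\End E)^H$, and its obstructions lie in $H^2(S,\End E)^H$.

\begin{lemma}\label{lemma:bundle}
The functors $\Def^H_E$ and $\Def_\Gamma$ are isomorphic.
\end{lemma}
\begin{proof}
The $H$-invariant endomorphisms of $E$ over $T_S$ are the matrices over $\CC[q,q^{-1}]$. In the basis of \eqref{eqn:E}, an entry $q^k$ is regular along $D_\rho$ if and only if $k\langle\rho,q\rangle$ is at least $-a_\rho$, $0$ or $a_\rho$, according as the entry lies above, on or below the diagonal. If $\rho$ has label $v$, these conditions define $\mfg_v$. If $\rho$ has no label, they are vacuous. Hence the group $G_\sigma\subset G(A)$ of equivariant automorphisms of the trivial deformation of $E|_{U_\sigma}$ is the common stabilizer of those $L_v$ for which $v$ occurs in $\sigma$.

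Equivariant deformations are trivial on affine charts, so $\Def^H_E(A)$ is the set of cocycles $g_{\sigma\tau}\in G_{\sigma\cap\tau}$ modulo coboundaries. Each cocycle has the form $g_\sigma^{-1}g_\tau$ with $g_\sigma\in G(A)$, uniquely up to a common left factor. Coboundaries multiply $g_\sigma$ on the right by elements of $G_\sigma$. Put $\Lambda_v=g_\sigma L_v$ for a cone $\sigma$ in which $v$ occurs. By lemma~\ref{lemma:fan}(iii), this does not depend on $\sigma$, and it defines a deformation of $\Gamma$. Conversely, by lemma~\ref{lemma:fan}(iv), a deformation of $\Gamma$ determines a coset $g_\sigma G_\sigma$ for each $\sigma$, and then $g_\sigma^{-1}g_\tau\in G_{\sigma\cap\tau}$. The two constructions are inverse to each other.
\end{proof}

We still have to remove the deformations which are not $H$-equivariant. For this we use a variant of the finite-dimensional approximation of the Borel construction, compare \cite{Tot}. Identify $H$ with $(\CC^*)^d$, and put $Q=(\PP^3\times\PP^3)^d$. Let $\mcP\to Q$ be the $H$-torsor given by the line bundles $\CO(1,-1)$ on the $d$ factors. Then $S'=\mcP\times^HS$ is a smooth projective toric variety, fibered over $Q$ with fiber $S$. Each $H$-equivariant vector bundle $\F$ on $S$ induces a vector bundle $\F'$ on $S'$, and $E'$ is toric.

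\begin{lemma}\label{lemma:twist}
For $i\leq2$, the natural map $H^i(S,\F)^H\to H^i(S',\F')$ is bijective.
\end{lemma}
\begin{proof}
The direct image of $\CO_\mcP$ on $Q$ is the sum of all exterior products of line bundles $\CO(k,-k)$. For $k\neq0$, the bundle $\CO(k,-k)$ has no cohomology in degrees below three. Hence $H^0(\mcP,\CO_\mcP)=\CC$, and $H^1(\mcP,\CO_\mcP)=H^2(\mcP,\CO_\mcP)=0$. Now apply the K\"unneth formula to $H^i(S',\F')=H^i(\mcP\times S,\CO_\mcP\boxtimes\F)^H$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:realize}]
By lemmata \ref{lemma:bundle} and \ref{lemma:twist}, the morphism $\Def_\Gamma\cong\Def^H_E\to\Def_{E'}$ is smooth and bijective on tangent spaces.

The bundle $\T_{S'}$ is an extension of the pullback of $\T_Q$ by $(\T_S)'$. From \eqref{eqn:Srigid}, lemma~\ref{lemma:twist} and the rigidity of $Q$, it follows that $S'$ is rigid. It also follows that all vector fields on $S'$ come from the action of $T_S\times\mathrm{SL}_4^{2d}$. This group acts on $X=\PP(E')$ as well. Since $\CO_{S'}$ has no higher cohomology, the relative tangent sequence of $X\to S'$ gives an exact sequence
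\begin{multline*}
H^0(\T_X)\to H^0(\T_{S'})\to H^1(\End E')\to H^1(\T_X)\\
\to H^1(\T_{S'})\to H^2(\End E')\to H^2(\T_X).
\end{multline*}
We have just seen that the first map is surjective and that $H^1(\T_{S'})=0$. So $\Def_{E'}\to\Def_X$ is smooth and bijective on tangent spaces.

For the last claim, choose a basis of $\CC^2$ in which each $\ell_v$ is spanned by a vector $(1,c_v)$, and replace this vector by $(1,\lambda c_v)$ for $\lambda\in\Aff^1$. By \eqref{eqn:E}, this defines a vector bundle on $S\times\Aff^1$, and hence one on $S'\times\Aff^1$. Its restriction is isomorphic to $E'$ for $\lambda\neq0$. For $\lambda=0$ it is a sum of two line bundles, whose projectivization is toric.
\end{proof}

\section{Prescribing the Equations}\label{sec:eq}
The last ingredient for the main theorem is the following.

\begin{thm}\label{thm:program}
Every conical ring can be reached from the initial state by finitely many steps.
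\end{thm}

We will store an element $t\in R$ of weight $w$ as a line of slope $tq^w$. Sums and products will then arise as coefficients when this slope is expanded in another coordinate.

Fix a state with ring $R$. A \emph{coordinate} $\zeta$ is given by a basis $f_1,f_2$ of $K^2$ which reduces to a basis of $\CC^2$. The standard basis gives the coordinate $z$. For $c=\sum c_jq^j\in K$ with $\bar c\in\CC$ and $k\in\ZZ$, we put
$$[c]=K(f_1+cf_2),\qquad B_\pm(c,k)=K_\pm(f_1+cf_2)+K_\pm q^kf_2.$$
Suppose that $\bar x-\bar c\in q^k\overline{K_\pm}$. Then
\begin{equation}\label{eqn:adapted}
[x]\text{ is adapted to }B_\pm(c,k)\quad\Longleftrightarrow\quad x-c\in q^kK_\pm.
\end{equation}
Indeed, if a basis vector $\alpha(f_1+cf_2)+\beta q^kf_2$ of the lattice generates $[x]$, then $\beta q^k=\alpha(x-c)$. So $\bar\alpha$ divides $\bar\beta$, and $\alpha$ must be a unit of $K_\pm$. The converse is clear. When \eqref{eqn:adapted} holds, we have for all $j\geq0$
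\begin{equation}\label{eqn:balls}
B_\pm(x,k\pm j)=B_\pm(c,k)([x],j),\qquad B_\pm(x,k\mp j)=B_\pm(c,k\mp j).
\end{equation}

\begin{defn}
A Laurent polynomial $c\in R[q,q^{-1}]$ with $\bar c\in\CC$ is \emph{constructible} for $\zeta$ if all lattices $B_\pm(c,k)$, $k\in\ZZ$, can be made available by a finite sequence of steps whose composite $R\to R'$ is an isomorphism. The coordinate $\zeta$ is \emph{good} if $0$ is constructible. In this case, we put
$$\C_w(\zeta)=\{t\in R\mid tq^w\text{ is constructible for }\zeta\},\qquad\C_w=\C_w(z).$$
\end{defn}

A sequence of steps can also be carried out in any later state, where its effect on the ring is obtained by base change. So constructible elements remain constructible, and we may always assume that the lattices of finitely many of them are available. In the initial state, $z$ is good and $1\in\C_0$. From now on we only consider states reached from the initial one. If $c$ is constructible for a good coordinate $\zeta$, then $\zeta-c$ and $1/\zeta$ are good. Here $\zeta-c$ is given by the basis $f_1+cf_2,f_2$, and $1/\zeta$ by $f_2,f_1$.

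Let $c,c'$ be constructible for a good coordinate, and consider a step with the lattices $B_+(c,k)$ and $B_-(c',l)$. By \eqref{eqn:adapted}, it adjoins the universal solution of
$$x_j=c_j\quad\text{for }j<k,\qquad x_j=c'_j\quad\text{for }j>l,$$
where $\bar x\in\CC$ is any prescribed solution of the reduced equations. By \eqref{eqn:balls}, $x$ is constructible in the new state. We need three cases.
\begin{enumerate}[label=(\alph*)]
\item \emph{Splicing.} For $l=k-1$ the ring is unchanged, and $x=\sum_{j<k}c_jq^j+\sum_{j\geq k}c'_jq^j$. It follows that a Laurent polynomial $c$ is constructible if and only if $c_w\in\C_w(\zeta)$ for all $w$.
\item \emph{Adjoining a variable of weight $w$.} For $c=c'=0$ and $k=l=w\neq0$, the new ring is $R[[t]]$, with $t\in\C_w(\zeta)$. For $w=0$ we can choose any $\bar x=p\in\CC$. The new ring is then $R[[s-p]]$, with $s\in\C_0(\zeta)$.
\item \emph{Imposing an equation.} Let $t,t'\in\C_w(\zeta)$ with $\bar t=\bar t'$. For $c=tq^w$, $c'=t'q^w$, $k=w+1$ and $l=w-1$, the new ring is $R/(t-t')$.
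\end{enumerate}

Now let $\alpha,\beta,\gamma,\delta\in R[q,q^{-1}]$ have constant reductions and satisfy $\alpha\delta-\beta\gamma=\pm1$. We write $\zeta'=(\alpha\zeta+\beta)/(\gamma\zeta+\delta)$ for the coordinate whose basis is determined by $f_1=\delta f_1'+\beta f_2'$ and $f_2=\gamma f_1'+\alpha f_2'$.

\begin{lemma}\label{lemma:transfer}
Let $\zeta$ and $\zeta'$ be good, and let $c$ be constructible for $\zeta$. Assume that $u=\gamma c+\delta$ is a unit of $K_+$, and put $c'=(\alpha c+\beta)/u$. Assume also that $q^n\gamma$ and $q^{-n}c'$ lie in $K_+$ for some $n\in\ZZ$. Then $c'_w\in\C_w(\zeta')$ for all $w$.
\end{lemma}
\begin{proof}
Denote the lattices belonging to $\zeta'$ by $B'_\pm$. We have
$$f_1+cf_2=u(f_1'+c'f_2'),\qquad f_2=\gamma(f_1'+c'f_2')\pm u^{-1}f_2'.$$
Hence $B'_+(c',k)=B_+(c,k)$ for $k\geq n$, while $B'_+(c',k)=B'_+(0,k)$ for $k\leq n$. So we may assume that all $B'_+(c',k)$ are available. As in (a), the step with $B'_+(c',w+1)$ and $B'_-(0,w)$ shows that the Laurent polynomial $\sum_{j\leq w}c'_jq^j$ is constructible for $\zeta'$.
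\end{proof}

We refer to an application of this lemma as \emph{transferring} $c$ from $\zeta$ to $\zeta'$.

\begin{ex}
Adjoin a variable $t$ of weight one to the initial state. Transferring $1+tq$ from $z$ to $1/z$ gives $(-t)^k\in\C_k(1/z)$ for all $k\geq1$. We can thus impose the equation $t^k=0$, and reach the ring $\CC[t]/(t^k)$.
\end{ex}

\begin{lemma}\label{lemma:linear}
For $w\neq0$, the set $\C_w$ is a $\QQ$-vector space. It is stable under multiplication by any $s\in\C_0$ with $\bar s\neq0,1$.
\end{lemma}
\begin{proof}
By the symmetry $q\leftrightarrow q^{-1}$, we may assume that $w>0$. All transfers in this proof use $n=0$. Let $t,t'\in\C_w$, and consider the good coordinate $\zeta=1/(z-t'q^w)$. Transferring $1+tq^w$ from $z$ to $\zeta$ gives $t'-t\in\C_w(\zeta)$. Transferring $(t'-t)q^w$ from $\zeta$ to $1/z=\zeta/(1+t'q^w\zeta)$ gives $t'-t\in\C_w(1/z)$. Transferring $1$ from $z$ gives $1\in\C_0(1/z)$. Finally, transferring $1+(t'-t)q^w$ from $1/z$ to $z$ gives $t-t'\in\C_w$. So $\C_w$ is a group.

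To divide $t$ by a positive integer $k$, adjoin a variable $t'$ of weight $w$ and impose $kt'=t$. Together these operations leave the ring unchanged, so $t/k\in\C_w$.

For the last claim, let $e\in\{0,1\}$ and $\zeta=1/(z-e)$. Transferring $1-e+tq^w$ and $s$ from $z$ to $\zeta$ shows that $1/(s-e)-tq^w$ is constructible for $\zeta$. Transferring this back to $z=e+1/\zeta$ gives $(s-e)^2t\in\C_w$. Now use $2st=s^2t-(s-1)^2t+t$.
\end{proof}

\begin{lemma}\label{lemma:product}
Let $t\in\C_w$ and $t'\in\C_{w'}$, where $w,w'\neq0$.
\begin{enumerate}
\item If $w+w'\neq0$, then $tt'\in\C_{w+w'}$.
\item If $w+w'=0$ and $s\in\C_0$, then $s(1-tt')^{-2}\in\C_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry we may assume that $w+w'\geq0$ and $w'>0$. Put $a=tq^w$ and $b=t'q^{w'}$. By lemma~\ref{lemma:linear}, $1-b$ is constructible for $z$. Transferring it to $1/z$ shows that $b$ is constructible for $1/z$. Hence
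$$\zeta=\frac1{1/z-b}=\frac z{1-bz}$$
is good, and $z=\zeta/(1+b\zeta)$. The following transfers between $z$ and $\zeta$ all use $n=-w'$.

Suppose that $w+w'>0$. Transferring $1$ and $a$ separately from $z$ to $\zeta$ gives series with lowest terms $1$ and $a$. So $1+a$ is constructible for $\zeta$. Transferring it back gives the series
$$\frac{1+a}{1+b(1+a)}=\sum_{j\geq0}(-b)^j(1+a)^{j+1}.$$
Its coefficient of $q^{w+w'}$ therefore lies in $\C_{w+w'}$. Since $b(1+a)$ only involves positive powers of $q$, this coefficient is $\Phi(t,t')$ for an integral polynomial $\Phi$ depending only on $w$ and $w'$. The monomial $tt'$ occurs in $\Phi$ with coefficient $-2$. By lemma~\ref{lemma:linear}, the same argument gives $\Phi(\lambda t,\mu t')\in\C_{w+w'}$ for all $\lambda,\mu\in\QQ$. By interpolation, each term of $\Phi(t,t')$ is a rational linear combination of these elements. This proves (i).

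Now suppose that $w+w'=0$. Transferring $a+s$ from $z$ to $\zeta$ gives the series $(a+s)/(1-tt'-sb)$. Its coefficient of $q^0$ is
$$s'=\frac s{1-tt'}+\frac{stt'}{(1-tt')^2}=\frac s{(1-tt')^2}.$$
So $s'\in\C_0(\zeta)$. Transferring $s'$ back gives $s'/(1+bs')$, whose coefficient of $q^0$ is again $s'$. This proves (ii).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:program}]
Take a presentation as in definition~\ref{def:conical}. After translating the $s_i$ by integers, we may assume that $p_i\neq0,1$. Using (b), we reach the ring $\CC[[s-p,t]]$, where each variable of weight $w$ lies in $\C_w$.

Every homogeneous polynomial $f\in\QQ[s,t]$ of weight $w\neq0$ lies in $\C_w$. By lemma~\ref{lemma:linear}, it suffices to check this for a monomial in the $t_i$. Say $w>0$. If we multiply the factors of positive weight first, then all partial products have positive weight, and lemma~\ref{lemma:product}(i) applies. The case $w<0$ is symmetric.

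Next let $f\in\QQ[s,t]$ have weight zero and satisfy $f(s,0)=0$. We show by induction on the number of terms that $(1-f)^{-2}\in\C_0$. This holds for $f=0$. Otherwise write $f=f_0+ab$, where $ab$ is a term of $f$, factored so that $a$ and $b$ have weights $-w$ and $w$ for some $w>0$. This is possible because every term involves some $t_i$. Adjoin a variable $t'$ of weight $w$. By the previous paragraph, applied to the larger set of variables, both $t'(1-f_0)$ and $b$ lie in $\C_w$. So we may impose $t'(1-f_0)=b$. Since $1-f_0$ is a unit, this brings us back to the original ring, and it shows that $b/(1-f_0)\in\C_w$. By lemma~\ref{lemma:product}(ii),
$$(1-f)^{-2}=(1-f_0)^{-2}\Big(1-a\cdot\frac b{1-f_0}\Big)^{-2}\in\C_0.$$

We now use (c) to impose $f_j=0$ if $f_j$ has nonzero weight, and $(1-f_j)^{-2}=1$ if it has weight zero. In the second case, $(1-f_j)^{-2}-1$ is $f_j$ times a unit. The resulting ring is therefore the given one.
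\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
The projectivization of a toric vector bundle of rank two is a rational $T$-variety of complexity one, so (iii) implies (i). Proposition~\ref{prop:nec} shows that (i) implies (ii). Let $R$ be conical. By theorem~\ref{thm:program} and proposition~\ref{prop:steps}, $R$ pro-represents $\Def_\Gamma$ for some diagram $\Gamma$. By theorem~\ref{thm:realize}, $R$ is then the hull of a variety as in (iii), and this variety has the required toric degeneration.
\end{proof}

\end{document}
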